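\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Pp}{Proposition}[section]
\newtheorem{Thm}[Pp]{Theorem}
\newtheorem{Lm}[Pp]{Lemma}
\newtheorem*{HA}{Assumption (H1)}
\newtheorem*{HB}{Assumption (H2)}
\theoremstyle{definition}
\newtheorem*{Data}{Data (D)}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hypocoercivity far from equilibrium]{Hypocoercivity far from equilibrium and the critical belt speed of the fiber lay-down process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spherical velocity Langevin equation describes the lay-down of fibers on a conveyor belt. When the belt moves, the invariant measure $\mu$ is unknown, and hypocoercivity has been available only for slow belts and in auxiliary weighted spaces. We determine exactly for which belt speeds the semigroup converges exponentially in $L^2(\mu)$. The result holds in every dimension and for every noise amplitude. It covers isotropic power potentials of every order and the anisotropic quadratic potentials used in applications. For superlinear potentials the critical belt speed equals the lay-down speed. Below it the semigroup is eventually compact, and we compute the tails of $\mu$. For linear growth the critical speed is a quotient of Bessel functions. More generally, for every asymptotically conical potential, hypocoercivity is equivalent to the stability of an explicit ordinary differential equation.
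\end{abstract}

\maketitle

\section{Introduction}

The Hilbert space method of Dolbeault, Mouhot and Schmeiser \cite{DMS15}, in the Kolmogorov backward form due to Grothaus and Stilgenbauer \cite{GS14}, proves exponential relaxation of degenerate diffusions in $L^2(\mu)$, where $\mu$ is the invariant measure. Its hypotheses are identities and inequalities in $L^2(\mu)$, so one has to know $\mu$ to check them. The application in \cite{GS14} is the fiber lay-down process on a belt at rest. In the production of nonwovens the belt moves, and the model \cite{GKMW07} becomes
\begin{equation}\label{SDE}
\mathrm dx_t=(\omega_t+\kappa e_1)\dd t,\qquad
\mathrm d\omega_t=-\frac1{d-1}\Pi_{\omega_t}\nabla V(x_t)\dd t+\sigma\,\Pi_{\omega_t}\circ\mathrm dW_t .
\end{equation}
The state space is $\M=\R^d\times\Sp$, where $\Sp=\Sp^{d-1}$ and $d\ge2$. Further, $\Pi_\omega=I-\omega\otimes\omega$, the noise amplitude is $\sigma>0$, and the belt speed is $\kappa\ge0$. Let $T(t)$ be the transition semigroup. We call \eqref{SDE} \emph{hypocoercive} if it has an invariant probability measure $\mu$ and there are $C,\lambda>0$ with
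\begin{equation}\label{hypo}
\|T(t)f-\mu(f)\|_{L^2(\mu)}\le Ce^{-\lambda t}\|f-\mu(f)\|_{L^2(\mu)},\qquad f\in L^2(\mu),\ t\ge0 .
\end{equation}
By duality, this is exponential decay of the $\chi^2$-divergence for the Fokker--Planck equation.

For $\kappa=0$ the density of $\mu$ is proportional to $e^{-V}$, and \eqref{hypo} is the subject of \cite{DKMS13,GS14}. For $\kappa>0$ the closest results are the following two, both for $d=2$. Kolb, Savov and W\"ubker \cite{KSW13} prove geometric ergodicity in total variation for potentials with $|\nabla V|\to\infty$. Bouin, Hoffmann and Mouhot \cite{BHM17} treat potentials such as $K(1+|x|^2)^{s/2}$, $s\ge1$. They obtain explicit rates for sufficiently small $\kappa$, in a space whose weight is built from $e^V$ and a Lyapunov function. Neither result gives \eqref{hypo}. Indeed, without reversibility geometric ergodicity does not imply an $L^2(\mu)$ gap \cite{KM12}.

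For other models with a non-explicit steady state, hypocoercive estimates are known in perturbative regimes \cite{IOS19,Men20,Lu26}, for a one-dimensional velocity jump process \cite{CRS15}, and for Langevin equations with Lipschitz drift that contracts at large distances \cite{Mon25}. Equation \eqref{SDE} has bounded speed and has no such contraction.

Here is our main result. Put $\mathfrak m(k)=I_{d/2}(k)/I_{d/2-1}(k)\in(0,1)$ for $k>0$, where $I_\alpha$ is the modified Bessel function.

\begin{Thm}\label{main}
Let $s>0$, let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ be positive definite, and put $V_0(x)=(x\cdot Ax)^{s/2}$. Let $V\in C^\infty(\R^d)$ satisfy
\[
\partial^\alpha(V-V_0)=O(|x|^{s-1-|\alpha|})\quad\text{as }|x|\to\infty,\qquad|\alpha|\ge1 .
\]
If $1<s<2$, assume also that $(2-s)\lambda_{\max}\le2\lambda_{\min}$. Then \eqref{SDE} is hypocoercive if and only if $\kappa<\kappa_c$, where
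\[
\kappa_c=0\ \text{ for }s<1,\qquad
\kappa_c=\mathfrak m\Big(\frac{2\sqrt{\lambda_1}}{(d-1)\sigma^2}\Big)\ \text{ for }s=1,\qquad
\kappa_c=1\ \text{ for }s>1 .
\]
If $s>1$ and $\kappa<1$, then $T(t)$ is compact on $L^2(\mu)$ for large $t$, and the density $\rho$ of $\mu$ satisfies
\begin{equation}\label{tails}
\log\rho(x,\omega)=-\Phi(x)+O\big(|x|^{\max(1,s-1)}\big).
\end{equation}
Here $\Phi$ is the $s$-homogeneous $C^1$ solution of
$\big(\kappa e_1+\frac{\nabla V_0}{|\nabla V_0|}\big)\cdot\nabla\Phi=|\nabla V_0|$.
\end{Thm}

The theorem includes the whole family $K(1+|x|^2)^{s/2}$ and all confining potentials $\sum_i\lambda_ix_i^2$, which are the ones singled out in \cite{GS14} for the application. For $V_0=K|x|^s$ the construction in Lemma \ref{eik} gives
\[
\Phi(x)=Ks\int_0^\infty e^{-st}\big(|x|\cosh\kappa t-x_1\sinh\kappa t\big)^s\dd t .
\]
This equals $V_0/(1+\kappa)$ on the downstream axis and $V_0/(1-\kappa)$ on the upstream axis. Hence, for $s>1$ and any $\kappa\in(0,1)$, the space $L^2(\mu)$ is not equivalent to a space whose logarithmic weight is radial to leading order.

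For linear growth no restriction on the shape of the potential is needed.

\begin{Thm}\label{cone}
Let $U$ be smooth on $\R^d\setminus\{0\}$ and homogeneous of degree one. Let $V$ be smooth with bounded derivatives of all positive orders, and assume $\nabla(V-U)=o(1)$ and $\nabla^2(V-U)=o(|x|^{-1})$ as $|x|\to\infty$. Then \eqref{SDE} is hypocoercive if and only if every solution of
\begin{equation}\label{fluid}
\dot X=b_0(X),\qquad b_0=\kappa e_1-\mathfrak m\Big(\frac{2|\nabla U|}{(d-1)\sigma^2}\Big)\frac{\nabla U}{|\nabla U|},
\end{equation}
reaches the origin in finite time. The last term is read as zero where $\nabla U=0$.
\end{Thm}

Unlike the rates in \cite{GS14,BHM17}, ours are not explicit. Superlinear potentials of arbitrary shape remain open, since our proof uses the geometric inequality in Lemma \ref{eik}(iii).

In summary, the paper contains:
\begin{itemize}
\item two criteria for \eqref{hypo} in which $\mu$ enters only through increments of $\log\rho$ (Section \ref{S2});
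\item the basic properties of \eqref{SDE} and a comparison principle (Section \ref{S3});
\item sharp tails, increments of $\log\rho$ and compactness for $s>1$ (Section \ref{S4});
\item an asymptotic Euler identity for $\log\rho$ and the critical speed for conical potentials (Section \ref{S5}).
\end{itemize}

\section{A hypocoercivity method for non-explicit invariant measures}\label{S2}

We write $y=(x,\omega)$, $y'=(x',\omega')$ and $\mathrm dy=\mathrm dx\,\nu(\mathrm d\omega)$, where $\nu$ is the normalized surface measure. The letters $c,C$ denote positive constants that may change from line to line. We fix a smooth probability density $\varphi$ supported in the unit ball of $\R^d$.

\begin{Data}\leavevmode
\begin{itemize}
\item[(D1)] \emph{The process:} $Y_t=(x_t,\omega_t)$ is a Markov process on $\M$ with semigroup $T(t)$, and $|x_t-x_0|\le Ct$.
\item[(D2)] \emph{The kernel:} For $t>0$ there is a continuous transition density $p_t(y,y')$, and $p_t(y,y)>0$.
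\item[(D3)] \emph{The invariant measure:} $\mu=\rho\dd y$ is an invariant probability measure with $\rho$ smooth and positive. We put $u=\log\rho$ and $\bar u(x)=\int u(x,\omega)\,\nu(\mathrm d\omega)$.
\end{itemize}
\end{Data}

\subsection{An auxiliary lemma}
Norms are taken in $L^2(\mu)$. Invariance of $\mu$ gives
\begin{equation}\label{diss}
\|f\|^2-\|T(t)f\|^2=\int\operatorname{Var}_y\big(f(Y_t)\big)\,\mu(\mathrm dy).
\end{equation}
We also use the following form of Schur's test.

\begin{Lm}\label{schur}
For a Borel set $G\subset\M^2$ let $T_Gf(y)=\int1_G(y,y')p_t(y,y')f(y')\dd y'$. Then
\[
\|T_G\|^2\le\Big(\sup_y\int1_G\,p_t\dd y'\Big)\Big(\sup_{y'}\frac1{\rho(y')}\int1_G\,\rho(y)\,p_t\dd y\Big),
\]
and both factors are at most one.
\end{Lm}

\begin{proof}
By Cauchy--Schwarz, $|T_Gf|^2\le\int1_Gp_t\dd y'\cdot\int1_Gp_tf^2\dd y'$. Integrate against $\mu$. The second factor is at most one by invariance.
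\end{proof}

\subsection{The two criteria}
The obstruction to \eqref{hypo} is a long stretch of typical trajectories along which $\rho$ is nearly constant, because such a stretch is an almost invariant set. A Lyapunov function does not exclude this. Each of the following assumptions does.

\begin{HA}[The process climbs its stationary density]
There are $t>0$ and a positive continuous function $m$ such that, with $m_t(y')=\int m(y)p_t(y,y')\dd y$,
\[
\log\frac{\rho}{m_t}(Y_t)-\log\frac\rho m(y)\longrightarrow\infty
\]
in $\mathbb P_y$-probability as $|x|\to\infty$, uniformly in $\omega$.
\end{HA}

\begin{HB}[Uniform spreading and radial slope]
There are $t,c>0$ such that $p_t(y,y')\ge c$ whenever $|x-x'|\le2$. The function $u$ is Lipschitz, and $x\cdot\nabla_xu\le-c|x|$ for large $|x|$.
\end{HB}

\begin{Thm}\label{abstract}
Assume (D). Each of (H1) and (H2) implies \eqref{hypo}. Under (H1), $T(t)$ is compact.
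\end{Thm}

\begin{proof}
It suffices to show that $T(t)$ has norm less than one on functions of mean zero.

Assume (H1) and let $\eps>0$. Put $G_1=\{(\rho/m)(y)\le\eps(\rho/m_t)(y')\}$. Split the complement of $G_1$ into $G_2$, where $|x|>R$, and $G_3$, where $|x|\le R$. For $G_1$ the second factor in Lemma \ref{schur} is at most $\eps$. For $G_2$ the first factor is at most $\eps$ if $R$ is large. The operator $T_{G_3}$ has a bounded kernel of compact support, so it is Hilbert--Schmidt. Hence $T(t)$ is a norm limit of compact operators.

If its norm on functions of mean zero were one, it would therefore be attained at some $f\ne0$. By \eqref{diss} and (D2), $f$ would be a.e.\ constant near every point. Since $\M$ is connected, $f=0$, a contradiction.

Assume (H2). Then $\rho$ is comparable to $e^{\bar u}$, and $x\cdot\nabla\bar u\le-c|x|$ for large $|x|$. This last condition implies the Poincar\'e inequality for $e^{\bar u}\mathrm dx$, see \cite{BBCG08}. Put
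\[
\tilde f(x)=\int\varphi(x-x')f(y')\dd y',\qquad
\mathcal V(x)=\inf_{\alpha\in\R}\int_{|x'-x|\le2}|f(y')-\alpha|^2\dd y' .
\]
Both $|\nabla\tilde f(x)|^2$ and $\int_{|x'-x|\le1}|f-\tilde f|^2\dd y'$ are at most $C\mathcal V(x)$. Since $u$ is Lipschitz, we obtain
\[
\operatorname{Var}_\mu f\le2\|f-\tilde f\|^2+2\operatorname{Var}_\mu\tilde f\le C\int\mathcal V\dd\mu .
\]
On the other hand $\operatorname{Var}_y(f(Y_t))\ge c\mathcal V(x)$. Now \eqref{diss} gives $\|f\|^2-\|T(t)f\|^2\ge c\operatorname{Var}_\mu f$.
\end{proof}

\section{The spherical velocity Langevin process on a moving belt}\label{S3}

In this section $V$ is any smooth potential.

\subsection{Notations and formulas}
Let $\nabla_\omega$ and $\Delta$ be the gradient and the Laplacian of $\Sp$. Put
\[
\delta=\sigma^2/2,\qquad v=\omega+\kappa e_1,\qquad F=\tfrac1{d-1}\Pi_\omega\nabla V .
\]
The generator is $L=v\cdot\nabla_x+S_x$ with $S_x=\delta\Delta-F\cdot\nabla_\omega$. Let $L^\dagger$ be its formal adjoint with respect to $\mathrm dy$. For $\xi\in\R^d$ one has $\nabla_\omega(\omega\cdot\xi)=\Pi_\omega\xi$ and $\Delta(\omega\cdot\xi)=-(d-1)\,\omega\cdot\xi$. Hence
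\begin{equation}\label{H}
\cH[\psi]:=e^{-\psi}L^\dagger e^\psi=-v\cdot\nabla_x\psi+F\cdot\nabla_\omega\psi-\omega\cdot\nabla V+\delta\Delta\psi+\delta|\nabla_\omega\psi|^2 .
\end{equation}
For fixed $x$, the operator $S_x$ is symmetric with respect to the von Mises--Fisher density
\[
M(x,\omega)=Z(x)^{-1}\exp\Big(-\frac{\omega\cdot\nabla V(x)}{(d-1)\delta}\Big),\qquad\int M\dd\nu=1 .
\]
We have $|\log M|\le C|\nabla V|$ and $|\nabla_x\log M|\le C|\nabla^2V|$. Since $\delta\nabla_\omega\log M=-F$,
\begin{equation}\label{HM}
\cH[\log M+\phi]=-v\cdot\nabla_x\phi+S_x\phi+\delta|\nabla_\omega\phi|^2+O(|\nabla^2V|).
\end{equation}

\subsection{The data (D)}
The speed is at most $1+\kappa$, so the process does not explode and (D1) holds. By the Appendix, $p_t$ exists and is smooth, and every invariant probability measure has a smooth density $\rho$ with $L^\dagger\rho=0$.

\begin{Lm}\label{basic}\leavevmode
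\begin{itemize}
\item[(i)] For smooth $\psi$,
\[
\Big|\log\int e^{\psi(y)}p_t(y,y')\dd y-\psi(y')\Big|\le t\sup_{|x-x'|\le(1+\kappa)t}|\cH[\psi](y)| .
\]
\item[(ii)] If $|x'-x-\kappa te_1|<t$, then $p_t(y,y')>0$.
\item[(iii)] If $\kappa\ge1$, there is no invariant probability measure. If $\kappa<1$, there is at most one, and if it exists then (D) holds.
\item[(iv)] An invariant probability measure exists if some continuous $W\ge0$ satisfies $T(1)W\le W-c$ for large $|x|$.
\end{itemize}
\end{Lm}

\begin{proof}
(i) For $0\le f\in C_c^\infty$ we have $\frac{\mathrm d}{\mathrm dt}\int e^\psi\,T(t)f\dd y=\int\cH[\psi]e^\psi\,T(t)f\dd y$. Use Gronwall's lemma and the bound on the speed, and let $f$ tend to the Dirac mass at $y'$.

(ii) Every smooth curve in $\Sp$ starting at $\omega$ is a controlled velocity path. Every point of the open unit ball is an average of two unit vectors. By the support theorem \cite{SV72}, the support of $p_t(y,\cdot)\dd y'$ therefore contains all $y'$ with $|x'-x-\kappa te_1|<t$. Fix such a point. By (i) with $\psi=0$, the function $p_\eps(\cdot,y')$ is positive on a nonempty open set, and this set lies within spatial distance $(1+\kappa)\eps$ of $x'$. For small $\eps$ it is charged by $p_{t-\eps}(y,\cdot)$. The Chapman--Kolmogorov equation gives the claim.

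(iii) Invariance gives $0=\int L(\arctan x_1)\dd\mu=\int(\omega_1+\kappa)(1+x_1^2)^{-1}\dd\mu$. For $\kappa\ge1$ this is impossible, since $\mu$ has a density. For $\kappa<1$, part (ii) gives $p_t(y,y)>0$. It also gives $\rho(y')=\int\rho(y)p_t(y,y')\dd y>0$, on taking $t$ large. Uniqueness follows because distinct ergodic measures are mutually singular.

(iv) This is Foster's criterion for the Feller chain $(Y_j)_{j\in\mathbb N}$, see \cite[Thm.~12.3.4]{MT}. If $\mu_1$ is invariant for the chain, then $\int_0^1\mu_1T(t)\dd t$ is invariant for the process.
\end{proof}

\subsection{A comparison principle}

\begin{Lm}\label{comp}
Let $\psi_1,\psi_2$ be $C^2$ on $\{|x|\ge R\}$, with $e^{\psi_1}$ integrable there. Assume $\cH[\psi_1]\ge0\ge\cH[\psi_2]$, with one of the two inequalities strict everywhere. Then $\psi_1-\psi_2\le\max_{|x|=R}(\psi_1-\psi_2)$.
\end{Lm}

\begin{proof}
Since $\cH$ ignores additive constants, it suffices to show that $\psi_1<\psi_2$ on $\{|x|=R\}$ implies $w:=e^{\psi_1}-e^{\psi_2}\le0$. We have $L^\dagger w>0$. If $j$ is smooth, convex and zero on $(-\infty,0]$, then $j(w)$ vanishes near $\{|x|=R\}$ and
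\[
L^\dagger j(w)\ge j'(w)L^\dagger w-(\omega\cdot\nabla V)\big(j(w)-wj'(w)\big).
\]
Test this against cut-off functions $\chi_k(x)\uparrow1$ with $|\nabla\chi_k|\le C/k$, and let $j$ tend to the positive part, as in Kato's inequality. This gives
\[
\int_{\{w>0\}}\chi_k\,L^\dagger w\dd y\le\int w_+\,v\cdot\nabla\chi_k\dd y\le\frac Ck\int e^{\psi_1}\dd y .
\]
Letting $k\to\infty$ shows that the open set $\{w>0\}$ is empty.
\end{proof}

\section{Superlinear potentials: the condition (H1)}\label{S4}

Let $V$ be as in Theorem \ref{main}, with $s>1$ and $\kappa<1$. Put
\begin{gather*}
r=(x\cdot Ax)^{1/2},\qquad a=|\nabla V|,\qquad n=\nabla V/a,\qquad a_0=|\nabla V_0|,\qquad n_0=Ax/|Ax|,\\
z=\omega\cdot n,\qquad q=\tfrac12(1-z)=\tfrac14|\omega-n|^2,\qquad\cD=(\kappa e_1+n_0)\cdot\nabla_x .
\end{gather*}
The symbols $O$ and $o$ refer to $r\to\infty$ and are uniform in $\omega$. Inequalities involving $V$ are claimed for large $r$ only. We have
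\[
a\asymp r^{s-1},\quad|a-a_0|+|\nabla a|=O(a/r),\quad|n-n_0|+|\nabla n|=O(1/r),\quad\cD r\ge c>0 .
\]

Far from the origin the velocity has a stable state $-n$ and an unstable state $n$. Typical paths use the first. The rare paths that carry mass outwards use the second, in which they survive at exponential cost $a$ per unit time. This suggests the equation $\cD\Phi=a_0$ for the tails.

\subsection{Typical paths}

\begin{Lm}\label{LLN}
For fixed $t$, $\ \E_y|x_t-x-t(\kappa e_1-n_0(x))|=o(1)$. In particular, (D) holds.
\end{Lm}

\begin{proof}
Let $a_*$ be the value of $a$ at the starting point. Put $\eps=4\delta(d-1)/a_*$ and $\chi(z)=-\log(1-z+\eps)$. Then $\chi''=\chi'^2$ and $0<\chi'\le1/\eps$. On the region accessible up to time $t$ we have $a=a_*(1+o(1))$, and there
\begin{align*}
L\chi&=-\chi'\Big[\Big(\frac a{d-1}-\delta\chi'\Big)(1-z^2)+\delta(d-1)z\Big]+o(a_*)\\
&\le-\frac{\frac{a_*}{2(d-1)}(1-z^2)+\delta(d-1)z}{1-z+\eps}+o(a_*)\le-ca_*(1+z)+o(a_*).
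\end{align*}
For the last step consider $z\ge\frac12$ and $z<\frac12$ separately. Since $|\chi|\le C\log a_*$, Dynkin's formula gives $\E_y\int_0^t(1+z)\dd t'=o(1)$. As $|\omega+n|^2=2(1+z)$, the first claim follows. Since $(\kappa e_1-n_0)\cdot\nabla r\le-c$, Lemma \ref{basic}(iv) applies with $W=r$.
\end{proof}

\subsection{The eikonal equation}
Homogeneous functions are considered on $\R^d\setminus\{0\}$.

\begin{Lm}\label{eik}\leavevmode
\begin{itemize}
\item[(i)] For every continuous $0$-homogeneous $g$ and every $\eps>0$ there is a smooth $1$-homogeneous $f$ with $|\cD f-g|\le\eps$.
\item[(ii)] There is a positive $s$-homogeneous $C^1$ function $\Phi$ with $\cD\Phi=a_0$. There are smooth $s$-homogeneous $\Phi_j$ such that $\Phi_j\to\Phi$ and $\cD\Phi_j\to a_0$, both in $C^1_{\rm loc}(\R^d\setminus\{0\})$.
\item[(iii)] $n_0\cdot\nabla\Phi\ge a_0/(1+\kappa)$.
\end{itemize}
\end{Lm}

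\begin{proof}
Let $X_t(x)$ be the flow of $\dot X=-(AX+\kappa|AX|e_1)$. The vector field is globally Lipschitz and $1$-homogeneous, so the flow is smooth and $1$-homogeneous on $\R^d\setminus\{0\}$. Both $X_t$ and its derivatives in $x$ solve
\[
\dot J=-AJ-\kappa\,(n_0(X_t)\cdot AJ)\,e_1 .
\]
The components $J_2,\dots,J_d$ decay exponentially, and $\frac{\mathrm d}{\mathrm dt}|J_1|\le-\lambda_1(1-\kappa)|J_1|+C\sum_{i\ge2}|J_i|$. Hence $|X_t(x)|\le Ce^{-ct}|x|$ and $|\nabla X_t|\le Ce^{-ct}$.

Let $g$ be smooth and homogeneous of degree $\gamma-1\ge0$. Then $\mathcal R_jg=\int_0^jg(X_t)|AX_t|\dd t$ is smooth and $\gamma$-homogeneous, and
\[
\cD\mathcal R_jg=g-g(X_j)\,|AX_j|/|Ax| .
\]
By the bounds on the flow, $\mathcal R_jg$ converges and $\cD\mathcal R_jg\to g$, both in $C^1_{\rm loc}$. Approximating a continuous $g$ by smooth ones gives (i). Taking $\Phi_j=\mathcal R_ja_0$ gives (ii).

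For (iii), write $w=AX_t$ and $\theta=w/|w|$, and evaluate $a_0$ and $r$ at $X_t$. We have $\partial_1X_t=\iota(t)e_1$, where $\iota(0)=1$ and $\dot\iota=-\lambda_1(1+\kappa\theta_1)\iota$. In particular $\iota>0$. Now
\begin{align*}
\partial_1\Phi(x)&=\int_0^\infty\iota\,\big(|w|\,\partial_1a_0+\lambda_1\theta_1a_0\big)\dd t,\\
a_0(x)&=-\int_0^\infty\frac{\mathrm d}{\mathrm dt}(\iota a_0)\dd t=\int_0^\infty\iota\,\big(\lambda_1(1+\kappa\theta_1)a_0+|w|(\kappa e_1+\theta)\cdot\nabla a_0\big)\dd t .
\end{align*}
Using $\nabla\log a_0=A\theta/|w|+(s-2)w/r^2$, we find that $a_0(x)-(1+\kappa)\partial_1\Phi(x)$ equals
\[
\int_0^\infty\iota\,a_0\Big[(\theta-e_1)\cdot A(\theta-e_1)+(s-2)(1-\theta_1)\frac{|w|^2}{r^2}\Big]\dd t .
\]
Since $|\theta-e_1|^2=2(1-\theta_1)$ and $|w|^2\le\lambda_{\max}r^2$, the bracket is at least
\[
(1-\theta_1)\big(2\lambda_{\min}-(2-s)_+\lambda_{\max}\big)\ge0 .
\]
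Thus $\partial_1\Phi\le a_0/(1+\kappa)$. Finally, $n_0\cdot\nabla\Phi=a_0-\kappa\,\partial_1\Phi$.
\end{proof}

\subsection{Barriers and tails}
Put $\xi_0=\nabla\Phi/a_0$, which is continuous and $0$-homogeneous. We use repeatedly that for $w,c>0$
\begin{equation}\label{absorb}
w\sqrt q\le c\,aq^{3/2}+w\sqrt{w/(ca)} .
\end{equation}
To see this, distinguish whether or not $q\ge w/(ca)$.

Correctors of the form $|\nabla V|\,G(z)$ appear in the Lyapunov functions of \cite{KSW13,BHM17}. Combined with $\Phi$, they give upper and lower barriers that agree to leading order.

\begin{Lm}\label{barrier}
There are $C^2$ functions $\psi_\pm=-\Phi+O(a)$, a continuous $0$-homogeneous function $g(x)$ and $c_0>0$ such that
\begin{gather}
\pm\big(\cH[\psi_\pm]-g\big)\le-2c_0\,aq^{3/2}+o(1)+O(a/r),\label{bar}\\
\tfrac1{d-1}\nabla_\omega\psi_+=\Pi_{n_0}\xi_0+O(\sqrt q+aq^2)+o(1).\label{gradbar}
\end{gather}
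\end{Lm}

\begin{proof}
Let $\tilde\Phi=\Phi*\varphi=\Phi+O(a)$ and $\xi=\nabla\tilde\Phi/a$. By continuity and homogeneity, $\nabla\Phi$ oscillates by $o(a)$ on unit balls. Therefore $\xi=\xi_0+o(1)$ and $\nabla\xi=o(1)$. Averaging the equation $\cD\Phi=a_0$ gives $(\kappa e_1+n)\cdot\xi=1+O(1/r)$. Put
\[
\zeta=\xi-\tfrac12(1+n\cdot\xi)n,\qquad\psi_0=-\tilde\Phi+(d-1)\,\omega\cdot\zeta .
\]
The first three terms of \eqref{H} for $\psi_0$ add up to
\[
a+a(\omega-n)\cdot\xi+a(n-z\omega)\cdot\zeta-az+o(1)+O(a/r)=2aqB+o(1)+O(a/r),
\]
where $B=(\omega-n)\cdot\xi+q(1+n\cdot\xi)$. We have both $B=O(\sqrt q)$ and $B=1-n\cdot\xi+O(\sqrt{1-q})$. So, for all $q\in[0,1]$,
\[
2aqB=aq^{3/2}\big[2(1-n\cdot\xi)+O(\sqrt{1-q})\big].
\]
The last two terms of \eqref{H} give
\[
\delta(d-1)^2\big(|\Pi_\omega\zeta|^2-\omega\cdot\zeta\big)=g+O(\sqrt q)+o(1),
\]
where $g$ denotes the left side with $\omega,n,\xi$ replaced by $n_0,n_0,\xi_0$.

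Let $k=a/((d-1)\delta)$, so that $F=\delta k\nabla_\omega z$. For $\beta\in\R$ put $\chi=\beta kG(z)$ with $G=\frac45q^{5/2}$. Then $G'=-q^{3/2}$ and $G''=\frac34q^{1/2}$. From $|\nabla_\omega z|^2=4q(1-q)$ and $\Delta z=-(d-1)z$ we obtain
\begin{align*}
F\cdot\nabla_\omega\chi+\delta|\nabla_\omega\chi|^2&=-4\delta k^2\beta(1-\beta q^{3/2})\,q^{5/2}(1-q),\\
\delta\Delta\chi+2\delta\nabla_\omega\psi_0\cdot\nabla_\omega\chi&=aq^{3/2}\big[-\beta+O(\sqrt{1-q})\big],
\end{align*}
and $v\cdot\nabla_x\chi=O(a/r)$. Altogether
\begin{gather*}
\cH[\psi_0+\chi]=g+aq^{3/2}\,\Xi+O(\sqrt q)+o(1)+O(a/r),\\
\Xi=2(1-n\cdot\xi)-\beta+O(\sqrt{1-q})-\frac{4\beta(1-\beta q^{3/2})}{(d-1)^2\delta}\,a\,q(1-q).
\end{gather*}

By Lemma \ref{eik}(iii), $2(1-n\cdot\xi)\le\frac{2\kappa}{1+\kappa}+o(1)$. Define $\psi_+=\psi_0+\chi$ with $\frac{2\kappa}{1+\kappa}<\beta<1$. Such a $\beta$ exists because $\kappa<1$. Define $\psi_-=\psi_0+\chi$ with $\beta<0$ so negative that $2(1-n\cdot\xi)-\beta\ge1$.

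In both cases the last term of $\pm\Xi$ is at most $-c\,aq(1-q)$. There is $q_1<1$ such that $\pm\Xi\le-c$ for $q\ge q_1$. For $q\le q_1$ we have $\pm\Xi\le C-caq$. This is at most $-c$ unless $q\le C/a$, and in that case $aq^{3/2}=o(1)$. The term $O(\sqrt q)$ is absorbed by \eqref{absorb}. This proves \eqref{bar}. Formula \eqref{gradbar} follows from $\Pi_n\zeta=\Pi_n\xi$ and $\nabla_\omega\chi=O(aq^2)$.
\end{proof}

Let $f(x)$ be smooth and homogeneous of degree $\gamma<s$. Then $\cH[\psi+f]=\cH[\psi]-v\cdot\nabla f$, and $v\cdot\nabla f=\cD f+O(r^{\gamma-1}(\sqrt q+1/r))$. By \eqref{absorb} and \eqref{bar},
\begin{equation}\label{barf}
\pm\big(\cH[\psi_\pm+f]-g+\cD f\big)\le-c_0\,aq^{3/2}+o(1)+o(r^{\gamma-1})+Cr^{s-2},
\end{equation}
with $C$ independent of $f$.

\begin{Pp}\label{tail}
Formula \eqref{tails} holds. If $s<2$, then for every $\eps>0$ there is a $C^2$ function $\psi$ with $\nabla_\omega\psi=\nabla_\omega\psi_+$ such that, for large $r$,
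\begin{equation}\label{tight}
\cH[\psi]\le-c_0\,aq^{3/2},\qquad|u-\psi|\le\eps r .
\end{equation}
\end{Pp}

\begin{proof}
Recall that $\cH[u]=0$. Let $s\ge2$. By \eqref{barf}, $\pm\cH[\psi_\pm\pm Nr^{s-1}]<0$ if $N$ is large. Two applications of Lemma \ref{comp} give $u=-\Phi+O(r^{s-1})$.

Let $s<2$, so that $a=o(r)$. By Lemma \ref{eik}(i), choose a smooth $1$-homogeneous $f$ with $|\cD f-g|\le\frac\eps6\inf\cD r$. By \eqref{barf},
\[
\pm\cH[\psi_\pm+f\pm\eps r/3]<-c_0\,aq^{3/2}.
\]
By Lemma \ref{comp}, $u$ lies between these two barriers up to additive constants. Their difference is $2\eps r/3+o(r)$. Hence $\psi=\psi_++f+\eps r/3$ satisfies \eqref{tight}, and $u=-\Phi+O(r)$.
\end{proof}

\subsection{Increments of the stationary density}
Over a bounded distance $\Phi$ changes by $O(a)$. For $s<2$ this is smaller than the error in \eqref{tails}. To see such changes we compare $u$ with its own translates, in the spirit of the sliding method \cite{BN91}. The unknown gradient of $u$ is absorbed by the convexity of $\cH$.

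\begin{Pp}\label{incr}
There is $C_1$ with the following property. For every $\ell>0$, all sufficiently large $|x|$, all $|h|\le\ell$ and all $\omega,\omega'$,
\[
u(x+h,\omega')-u(x,\omega)\ge-h\cdot\nabla\Phi(x)-C_1a(x).
\]
\end{Pp}

\begin{proof}
For $s\ge2$ this follows from \eqref{tails} and $\Phi(x+h)-\Phi(x)=h\cdot\nabla\Phi(x)+o(a)$. Let $1<s<2$.

\emph{Step 1: translations.} We show that, uniformly for $|h|\le\ell$,
\begin{equation}\label{slide}
u(x+h,\omega)-u(x,\omega)\ge-h\cdot\nabla\Phi(x)-o(a).
\end{equation}
In this step constants may depend on $\ell$, and all estimates are uniform in $h$. Let $\cH_h$ be the operator \eqref{H} for the potential $V(\cdot+h)$. Then $u_h=u(\cdot+h,\cdot)$ solves $\cH_h[u_h]=0$, and
\[
\cH_h[\Psi]=\cH[\Psi]+E\cdot\Big(\frac{\nabla_\omega\Psi}{d-1}-\omega\Big),\qquad E=\nabla V(x+h)-\nabla V(x).
\]
Here $E=E_0+o(r^{s-2})$, where $E_0=\nabla^2V_0\,h=O(r^{s-2})$.

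Fix $\eta>0$ and put $f=-h\cdot\nabla\Phi_j-\eta r^{s-1}$. The derivatives of $a_0$ and $n_0$ in the direction $h$ are $n_0\cdot E_0$ and $\Pi_{n_0}E_0/a_0$. Differentiating $\cD\Phi_j$ in this direction therefore gives
\[
-\cD f+E_0\cdot(\Pi_{n_0}\xi_0-n_0)=\eta\,\cD r^{s-1}+h\cdot\nabla(\cD\Phi_j-a_0)+\frac{\Pi_{n_0}E_0\cdot\nabla(\Phi-\Phi_j)}{a_0}.
\]
By Lemma \ref{eik}(ii) and homogeneity we can fix $j$ such that
\begin{equation}\label{gain}
-\cD f+E_0\cdot(\Pi_{n_0}\xi_0-n_0)\ge c\,\eta\,r^{s-2},\qquad f\ge-h\cdot\nabla\Phi-2\eta r^{s-1}.
\end{equation}

Let $N,\eps>0$, take $\psi$ from \eqref{tight}, and set
\[
\phi=u-\psi,\qquad\vartheta=Nr^{s-2},\qquad\Psi=u+\vartheta\phi+f .
\]
The operator $\cH$ is affine apart from the term $\delta|\nabla_\omega\cdot|^2$. Since $\cH[u]=0$, we have the identity
\[
\cH[u+\vartheta\phi]=-\vartheta\,\cH[\psi]+\delta\vartheta(1+\vartheta)|\nabla_\omega\phi|^2-\phi\,v\cdot\nabla\vartheta .
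\]
Moreover $\nabla_\omega\Psi=\nabla_\omega\psi_++(1+\vartheta)\nabla_\omega\phi$, and $\vartheta\le1$ for large $r$. Using \eqref{gradbar}, \eqref{tight} and \eqref{gain}, we get
\begin{align*}
r^{2-s}\cH_h[\Psi]\ge{}&c\eta+(c_0N-C)\,aq^{3/2}-C\sqrt q\\
&+\delta N|\nabla_\omega\phi|^2-C|\nabla_\omega\phi|-CN\eps-o(1),
\end{align*}
where $C$ does not depend on $N$ or $\eps$. If $c_0N\ge C+1$, then by \eqref{absorb} the right side is at least
\[
c\eta-\frac{C^2}{4\delta N}-CN\eps-o(1).
\]
Choose $N$ large, and then $\eps\le\eta/N$ small, so that $\cH_h[\Psi]>0$ for large $r$.

By \eqref{tails}, $e^\Psi$ is integrable. Lemma \ref{comp} for the potential $V(\cdot+h)$ gives $u_h\ge\Psi-C'$, with $C'$ uniform in $|h|\le\ell$. Hence
\[
u_h-u\ge-h\cdot\nabla\Phi-3\eta r^{s-1}-C'.
\]
Since $\eta$ was arbitrary, \eqref{slide} follows.

\emph{Step 2: changes of velocity.} It remains to show that $u(x_*,\cdot)$ has oscillation at most $Ca_*$, where $a_*=a(x_*)$ and $|x_*|$ is large. Apply \eqref{slide} with $\ell=1$ in both directions. It shows that for each fixed $\omega$, $u$ oscillates by at most $Ca_*$ on the unit ball $B$ around $x_*$. Put $\chi=(1-|x-x_*|^2)_+$ and $\bar\rho(\omega)=\int\chi^{a_*}\rho\dd x$. Then
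\[
\log\bar\rho(\omega)=u(x_*,\omega)+O(a_*),\qquad\int_B\rho\dd x\le e^{Ca_*}\bar\rho .
\]
H\"older's inequality gives
\[
\int\chi^{a_*-1}\rho\dd x\le\bar\rho^{\,1-1/a_*}\Big(\int_B\rho\dd x\Big)^{1/a_*}\le C\bar\rho .
\]
Multiplying $L^\dagger\rho=0$ by $\chi^{a_*}$ and integrating in $x$, we thus obtain an elliptic equation on $\Sp$,
\[
\delta\Delta\bar\rho+\operatorname{div}_\omega(\bar F\bar\rho)+\bar c\,\bar\rho=0,\qquad|\bar F|+|\bar c|\le Ca_* .
\]
On balls of radius $1/a_*$, Harnack's inequality \cite[Thm.~8.20]{GT} holds for this equation with a constant independent of $a_*$. Any two points of $\Sp$ are joined by a chain of $O(a_*)$ such balls. So $\log\bar\rho$ has oscillation $O(a_*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $s>1$]
The case $\kappa\ge1$ is Lemma \ref{basic}(iii). Let $\kappa<1$. We verify (H1) with $m=M$. By \eqref{HM} and Lemma \ref{basic}(i), $\log m_t=\log M+o(a)$ for fixed $t$. Proposition \ref{incr} and $|\log M|\le Ca$ give
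\[
\log\frac\rho{m_t}(Y_t)-\log\frac\rho m(y)\ge-(x_t-x)\cdot\nabla\Phi(x)-C_2a(x)
\]
for large $|x|$, with $C_2$ independent of $t$. By Lemma \ref{eik},
\[
-(\kappa e_1-n_0)\cdot\nabla\Phi=2n_0\cdot\nabla\Phi-a_0\ge\frac{1-\kappa}{1+\kappa}\,a_0 .
\]
Fix $t$ with $t\,\frac{1-\kappa}{1+\kappa}\ge C_2+2$. By Lemma \ref{LLN}, the increment above exceeds $a(x)$ with probability tending to one. Thus (H1) holds. Theorem \ref{abstract} and Proposition \ref{tail} finish the proof.
\end{proof}

\section{Conical potentials: the condition (H2)}\label{S5}

Let $V$ be as in Theorem \ref{cone}. If $\kappa\ge1$, there is no invariant probability measure, and the solution of \eqref{fluid} starting at $e_1$ has a nondecreasing first coordinate. Both statements in Theorem \ref{cone} then fail. So we assume $\kappa<1$. The symbol $o(1)$ refers to $|x|\to\infty$.

\subsection{Uniform local estimates}

\begin{Lm}\label{local}
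Let $t>2/(1-\kappa)$. Then $p_t(y,y')\ge c$ whenever $|x-x'|\le2$. If an invariant probability measure exists, then all derivatives of $u$ of positive order are bounded.
\end{Lm}

\begin{proof}
The translates of $\nabla V$ are bounded in $C^\infty$. By \eqref{interior} in the Appendix, for each $t>0$ all derivatives of $p_t(y,y')$ in $y'$ are bounded, uniformly in $y$ and $y'$.

Suppose that $p_t(y_j,y_j')\to0$ with $|x_j-x_j'|\le2$. Translate $x_j$ to the origin. Along a subsequence the points converge, and $V(x_j+\cdot)-V(x_j)$ converges in $C^\infty_{\rm loc}$. The laws at time $t$ then converge weakly. By equicontinuity their densities converge locally uniformly. The limiting density vanishes at a point where Lemma \ref{basic}(ii) says that it is positive. This proves the lower bound.

Invariance at the times $1$ and $t$ now gives
\[
|\partial^\alpha\rho(y')|\le C\mu(\{|x-x'|\le2\})\le C\rho(y').\qedhere
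\]
\end{proof}

\subsection{The averaged motion}
The mean of the von Mises--Fisher law with concentration $k$ has length $\mathfrak m(k)$. Hence $b(x):=\int vM\dd\nu=b_0(x)+o(1)$, and $b_0$ is smooth and $0$-homogeneous. Let $\chi(x,\cdot):\Sp\to\R^d$ solve $S_x\chi=b-v$ with $\int\chi M\dd\nu=0$. It is a smooth function of $(\nabla V(x),\omega)$. So $\chi$ and $\nabla_\omega\chi$ are bounded, $\nabla_x\chi=o(1)$, and
\begin{equation}\label{corr}
L(x+\chi)=b_0+o(1).
\end{equation}

Consider the following property.
\begin{itemize}
\item[(S)] Every solution of \eqref{fluid} starting on the unit sphere enters $\{|X|<\frac12\}$.
\end{itemize}
Let $Z_t$ be the flow of $\dot Z=|Z|\,b_0(Z)$, which is a time change of \eqref{fluid}. Under (S), compactness of the sphere and homogeneity show that every trajectory of $Z$ halves its norm within a bounded time. Hence $|Z_t(x)|\le Ce^{-ct}|x|$, and $X$ reaches the origin at the finite time $\int_0^\infty|Z_t|\dd t$. So (S) is equivalent to the condition in Theorem \ref{cone}. Fluid limits are a classical tool for proving recurrence, see \cite{Dai95}. Here they also decide \eqref{hypo}.

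\begin{Pp}\label{nec}
If \eqref{SDE} is hypocoercive, then (S) holds.
\end{Pp}

\begin{proof}
Let $B=\{|x|>1\}$. For large $t_0$ we have $\|1_BT(t_0)1_B\|\le\mu(B)+Ce^{-\lambda t_0}<1$. Therefore
\begin{equation}\label{stay}
\mathbb P_\mu(Y\text{ stays in }B\text{ up to time }t)\le Ce^{-ct}.
\end{equation}
If (S) fails, there is a solution $X$ of \eqref{fluid} with $|X_0|=1$ and $|X_t|\ge\frac12$ for all $t\ge0$. Fix $N$, and start the process at any point with $|x-RX_0|\le1$. The martingale part of $x_t+\chi(Y_t)$ has quadratic variation $O(t)$, and $b_0$ is Lipschitz on $\{|x|\ge\frac14\}$. By \eqref{corr}, Doob's inequality and Gronwall's lemma,
\[
\sup_{t\le N}|R^{-1}x_{Rt}-X_t|\to0\quad\text{in probability as }R\to\infty,
\]
uniformly in the starting point. By Lemma \ref{local} these starting points have $\mu$-measure at least $ce^{-CR}$, with constants independent of $N$. For large $N$ this contradicts \eqref{stay} with $t=NR$.
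\end{proof}

\begin{Lm}\label{super}
Assume (S). Then (D) holds, and there is a function $\psi$, smooth for large $|x|$, such that for large $|x|$
\[
\cH[\psi]\le-c,\qquad-C|x|\le u\le\psi\le-c|x| .
\]
\end{Lm}

\begin{proof}
The function $\Lambda(x)=\int_0^{t_1}|Z_t(x)|\dd t$ is smooth, positive and $1$-homogeneous. For large $t_1$ it satisfies $b_0\cdot\nabla\Lambda=|Z_{t_1}(x)|/|x|-1\le-\frac12$. Then $L(\Lambda+\chi\cdot\nabla\Lambda)\le-\frac12+o(1)$, and Lemma \ref{basic} gives (D). For $\psi=\log M-\theta(\Lambda-\chi\cdot\nabla\Lambda)$, formula \eqref{HM} gives
\[
\cH[\psi]=\theta\,b_0\cdot\nabla\Lambda+O(\theta^2)+o(1).
\]
Choose $\theta>0$ small, apply Lemma \ref{comp}, and add a constant to $\psi$. The lower bound on $u$ follows from Lemma \ref{local}.
\end{proof}

\subsection{An asymptotic Euler identity}
The bounds in Lemma \ref{super} would allow $u$ to have arbitrarily long plateaus. The next proposition excludes them.

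\begin{Pp}\label{euler}
Assume (S). Then $x\cdot\nabla_xu=u+o(|x|)$, uniformly in $\omega$.
\end{Pp}

\begin{proof}
The linearization of $\cH$ at $u$ is
\[
\hat L=-v\cdot\nabla_x+(F+2\delta\nabla_\omega u)\cdot\nabla_\omega+\delta\Delta .
\]
Its coefficients are smooth and bounded. It generates a diffusion $\hat Y=(\hat x,\hat\omega)$, the time reversal of $Y$, with expectation $\hat\E$. Let $R$ be large, let $|x|>R$, and let $\tau$ be the hitting time of $\{|x|\le R\}$. We write $o_R$ for quantities that depend only on $R$ and tend to zero as $R\to\infty$.

\emph{Step 1: the return time.} We have $\hat L(\psi-u)=\cH[\psi]-\delta|\nabla_\omega(\psi-u)|^2\le-c$ and $0\le\psi-u\le C|x|$. Hence
\begin{equation}\label{time}
\hat\E_y\tau\le C|x|,
\end{equation}
with $C$ independent of $R$.

\emph{Step 2: mixed derivatives are small on average.} Differentiating $\cH[u]=0$ gives
\begin{equation}\label{du}
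\hat L(\partial_{x_i}u)=-\partial_i\nabla V\cdot\Big(\frac{\nabla_\omega u}{d-1}-\omega\Big).
\end{equation}
Put $\Gamma=|\nabla_\omega\nabla_xu|$, which is bounded and Lipschitz. Then $\hat L|\nabla_xu|^2=2\delta\Gamma^2+o(1)$. Since $\nabla_xu$ is bounded, Dynkin's formula and \eqref{time} give
\begin{equation}\label{gamma}
\hat\E_y\int_0^{\tau+1}\Gamma^2(\hat Y_t)\dd t\le C+o_R|x| .
\end{equation}

Let $\Gamma_*(x)=\max_\omega\Gamma(x,\omega)$. We claim that for each small $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{gammastar}
\Gamma_*(x)\le\eps+C_\eps\,\hat\E_y\int_0^1\Gamma^2(\hat Y_t)\dd t\qquad\text{for all }y\in\M .
\end{equation}
Indeed, suppose $\Gamma(x,\omega_0)>\eps$. Then $\Gamma\ge\eps/2$ on the product of the balls of radius $c\eps$ around $x$ and $\omega_0$. For $t\in[c\eps/4,c\eps/2]$ the position $\hat x_t$ lies in the first ball. The velocity $\hat\omega$ is a spherical Brownian motion with bounded drift. By Girsanov's theorem, $\hat\omega_t$ lies in the second ball with a probability bounded below in terms of $\eps$. Since $\Gamma_*$ is bounded, \eqref{gammastar} follows.

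The Markov property and \eqref{time}, \eqref{gamma}, \eqref{gammastar} now yield
\begin{equation}\label{small}
\hat\E_y\int_0^\tau\Gamma_*(\hat x_t)\dd t\le C\eps|x|+C_\eps(C+o_R|x|).
\end{equation}

\emph{Step 3: dilations.} Since $\nabla U$ is $0$-homogeneous, $(x\cdot\nabla)\nabla V=o(1)$. So \eqref{du} gives $\hat L(x\cdot\nabla_xu)=-v\cdot\nabla_xu+o(1)$. Also $\hat L\bar u=-v\cdot\nabla\bar u$, and $|\nabla_x(u-\bar u)|\le C\Gamma_*$. Thus $w=x\cdot\nabla_xu-\bar u$ satisfies
\[
|\hat Lw|\le C\Gamma_*+o(1).
\]
The function $w$ grows at most linearly, the speed is bounded, and $\tau$ is integrable. Hence Dynkin's formula applies up to $\tau$. By \eqref{time} and \eqref{small},
\[
|w(y)|\le\max_{|x'|=R}|w(y')|+CC_\eps+C\big(\eps+(1+C_\eps)o_R\big)|x| .
\]
Divide by $|x|$. Let first $|x|\to\infty$, then $R\to\infty$, and then $\eps\to0$. This gives $w=o(|x|)$. Finally, $u-\bar u$ is bounded.
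\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Necessity is Proposition \ref{nec}. Under (S), Lemma \ref{super} and Proposition \ref{euler} give $x\cdot\nabla_xu\le-c|x|$ for large $|x|$. Together with Lemma \ref{local} this is (H2), and Theorem \ref{abstract} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $s\le1$]
For $s<1$ apply Theorem \ref{cone} with $U=0$. Then $b_0=\kappa e_1$, and (S) fails for every $\kappa\ge0$.

For $s=1$ take $U=V_0$. On the first coordinate axis $|\nabla U|=\sqrt{\lambda_1}$, so $b_0(\pm e_1)=(\kappa\mp\kappa_c)e_1$. If $\kappa\ge\kappa_c$, the solution starting at $e_1$ violates (S).

Let $\kappa<\kappa_c$, and suppose that a solution with $|X_0|=1$ stays in $\{|X|\ge\frac12\}$ forever. For $i\ge2$ its coordinates satisfy
\[
\frac{\mathrm d}{\mathrm dt}|X^i|\le-c\,\frac{|X^i|}{|X|}\le-c\,\frac{|X^i|}{1+2t},
\]
so they tend to zero. Hence $X/|X|\to\pm e_1$ and $\frac{\mathrm d}{\mathrm dt}|X|\to\pm\kappa-\kappa_c<0$. This is a contradiction, so (S) holds.
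\end{proof}

\section{Appendix}

We collect the standard consequences of hypoellipticity used above. Write $L=\delta\sum_j\mathcal S_j^2+\mathcal X$, where $\mathcal S_j=\Pi_\omega e_j\cdot\nabla_\omega$ and $\mathcal X=v\cdot\nabla_x-F\cdot\nabla_\omega$. The $\mathcal S_j$ span the tangent spaces of $\Sp$. Modulo these fields,
\[
[\mathcal S_j,\mathcal X]\equiv\Pi_\omega e_j\cdot\nabla_x,\qquad\sum_j[\mathcal S_j,[\mathcal S_j,\mathcal X]]\equiv-(d-1)\,\omega\cdot\nabla_x .
\]
So the parabolic H\"ormander condition holds, with spatial components that do not depend on $V$ or $\kappa$.

Since the speed is bounded, $V$ may be cut off outside a large ball in any statement that is local in space and time. Thus $T(t)$ preserves $C_c^\infty(\M)$, and the backward equation holds there. By \cite{Hor67,IK74}, the transition density is smooth in $(t,y,y')$ for $t>0$, and invariant probability measures have smooth densities.

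Finally, let $K$ be a compact subset of a relatively compact open set $\Omega\subset(0,\infty)\times\M$. H\"ormander's interior estimate states that solutions of $\partial_tf=L^\dagger f$ in $\Omega$ satisfy
\begin{equation}\label{interior}
\|f\|_{C^j(K)}\le C\|f\|_{L^1(\Omega)} .
\end{equation}
In Kohn's proof \cite{Koh73}, the constant depends on the operator only through finitely many derivatives of its coefficients and of the coefficients that express the coordinate fields in terms of brackets. By the formulas above, it is therefore uniform over any family of potentials whose gradients are bounded in $C^\infty$.

\end{document}
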